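\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\st}{\,:\,}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Stanley's Theorem on\\ Hook Lengths Squared}\\[.2in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Stanley, extending a conjecture of Han, proved that the Plancherel
average over $\lambda\vdash n$ of any symmetric function of the squared
hook lengths of $\lambda$ is a polynomial in $n$. We derive this theorem
from the product rule for derivatives. The proof is self-contained and
uses no characters, no Schur or shifted Schur functions, and no formula
for the number of standard Young tableaux. It also gives Stanley's more
general theorem in which hook lengths, contents, and shifted parts
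occur together.
\end{abstract}

\section{Introduction.} \label{sec1}

Our notation for partitions and symmetric functions follows
\cite[Ch.~7]{ec2}. Thus $f_\lambda$ counts the standard Young tableaux
of shape $\lambda$, and the square $u=(i,j)$ of $\lambda$ has hook length
$h_u=\lambda_i-j+\lambda'_j-i+1$ and content $c_u=j-i$. About the ring
$\Lambda_\qq$ of symmetric functions we need only that it is generated
by the power sums $p_1,p_2,\dots$. The \emph{Plancherel average} of a
function $g$ on partitions is
\[ \av{g}{n}=\frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda^2\,g(\lambda). \]
When $g(\lambda)=F(h_u^2\st u\in\lambda)$ with $F\in\Lambda_\qq$, we
denote this average by $\Phi_n(F)$. Han \cite[Conj.~3.1]{han}
conjectured that $\Phi_n(p_k)$ is a polynomial in $n$, and Stanley
\cite[Thm.~4.3]{stanley} proved that $\Phi_n(F)$ is a polynomial in $n$
for every $F$. Our purpose is to give a short proof of this result
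(Theorem~\ref{thm:main}).

Stanley's proof counts factorizations in the symmetric group by means
of character theory, and it needs a further Schur function identity to
handle the shifted parts $\lambda_i+n-i$. Olshanski \cite{olshanski}
showed that $\av{g}{n}$ is a polynomial for every shifted symmetric
function $g$. Combined with Stanley's reduction of hook lengths to
shifted parts, this is the shortest earlier route that we know.
Olshanski's first proof rests on the theorem \cite{k-o}\cite{o-o} that
the suitably normalized ratios $f_{\lambda/\mu}/f_\lambda$ form a basis
for the shifted symmetric functions, and his second on Kerov's
interlacing coordinates. Matsumoto and Novak \cite[Thm.~3.2]{m-n}
treated contents with Jucys--Murphy elements. Han and Xiong \cite{h-x}
proved the theorem on hook lengths through a detailed study of a
difference operator on Young's lattice. They have recently obtained an
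analogue for the weight $f_\lambda$ from a calculus of commutators
\cite{h-x2}.

The work closest to ours in method is that of Amdeberhan
\cite[Lemma~2.1 and Cor.~5.3]{tew}. He applied the operators
$\prod_{i=1}^n(v+x_i\partial/\partial x_i)$ to the product of $p_1^n$ and
the Vandermonde determinant in $n$ variables, and he obtained the case
of shifted parts by evaluating the outcome explicitly. We borrow this
device, but we hold the number of variables and the order of the
operator fixed while $n$ varies. Nothing then has to be evaluated: an
operator of order $d$ can bring the exponent $n$ down from $p_1^n$ at
most $d$ times. This observation takes the place of the basis theorem in
Olshanski's proof, and it is the only point for which we claim novelty.
Our two lemmas are classical, and we prove them so that the whole
argument can be checked here.

\section{Shifted parts.} \label{sec2}

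Let $N$ be a positive integer and $\delta=(N-1,N-2,\dots,0)$. We regard
a partition $\lambda$ with $|\lambda|\leq N$ as a vector of length $N$.
The entries of $\lambda+\delta$ are then the shifted parts
\[ \beta_i=\lambda_i+N-i,\qquad 1\leq i\leq N. \]
Borrowing a term from \cite{olshanski}, call a function $g$ on the set
of all partitions \emph{regular of degree at most $d$} if for every $N$
there is a symmetric polynomial $P$ over $\qq$ in $N$ variables, of
total degree at most $d$, such that
\begin{equation} \label{eq:reg}
 g(\lambda)=P(\lambda+\delta)\quad\text{whenever } |\lambda|\leq N.
\end{equation}
The polynomial $P$ may depend on $N$ in any way; only $d$ must stay
fixed. The regular functions of all degrees clearly form a
$\qq$-algebra.

Put $p=x_1+\cdots+x_N$. For a vector $\alpha$ of $N$ nonnegative
integers, let
\[ a_\alpha=\sum_{w\in\mathfrak{S}_N}\mathrm{sgn}(w)\,
   x_{w(1)}^{\alpha_1}\cdots x_{w(N)}^{\alpha_N}. \]
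Write $\mu\gtrdot\lambda$ if $\mu$ is obtained by adding one square to
$\lambda$. Deleting the largest entry of a tableau shows that
$f_\mu=\sum_{\lambda\lessdot\mu}f_\lambda$ for $\mu\neq\emptyset$. In the
following lemma, part~(a) is the simplest case of Pieri's rule, and the
argument for part~(b) is the usual one for differential posets
\cite{dp}.

\begin{lemma} \label{lemma:branch}
Let $\lambda\vdash n$ and $N>n$. Then
\[ \mathrm{(a)}\ \ \sum_{\mu\gtrdot\lambda}a_{\mu+\delta}
     =p\,a_{\lambda+\delta},\qquad\qquad
   \mathrm{(b)}\ \ \sum_{\mu\gtrdot\lambda}f_\mu=(n+1)f_\lambda. \]
\end{lemma}

\begin{proof}
(a) Since $p$ is symmetric,
$p\,a_{\lambda+\delta}=\sum_i a_{\lambda+\epsilon_i+\delta}$, where
$\epsilon_i$ is the $i$th unit vector. If $\lambda+\epsilon_i$ is not a
partition, then entries $i-1$ and $i$ of $\lambda+\epsilon_i+\delta$ are
equal, so the corresponding term is $0$.

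(b) We use induction on $n$, the case $n=0$ being clear. For
$\nu\vdash n$, compare the walks $\lambda\lessdot\mu\gtrdot\nu$ with the
walks $\lambda\gtrdot\rho\lessdot\nu$. If $\nu\neq\lambda$, then there is
one of each kind when $|\lambda\cap\nu|=n-1$, and none otherwise. If
$\nu=\lambda$, then there is one more of the first kind, since $\lambda$
has one more addable square than removable squares. Hence
\[ \sum_{\mu\gtrdot\lambda}f_\mu
  =\sum_{\mu\gtrdot\lambda}\,\sum_{\nu\lessdot\mu}f_\nu
  =f_\lambda+\sum_{\rho\lessdot\lambda}\,\sum_{\nu\gtrdot\rho}f_\nu
  =f_\lambda+n\sum_{\rho\lessdot\lambda}f_\rho
  =(n+1)f_\lambda. \qedhere \]
\end{proof}

The next statement is in substance Olshanski's \cite[\S3]{olshanski}.
Its proof is the main point of this paper.

\begin{theorem} \label{thm:reg}
If $g$ is regular of degree at most $d$, then $\av{g}{n}$ is given for
all $n\geq 0$ by a polynomial in $\qq[n]$ of degree at most $d$.
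\end{theorem}

\begin{proof}
Fix $N>d$, and choose $P$ as in \eqref{eq:reg}. For $0\leq n\leq N$ set
\[ G_n=\sum_{\lambda\vdash n}f_\lambda\,g(\lambda)\,a_{\lambda+\delta}. \]
Let $\theta_i=x_i\,\partial/\partial x_i$. The operator
$P(\theta_1,\dots,\theta_N)$ multiplies each monomial $x^\alpha$ by
$P(\alpha)$. As $P$ is symmetric, it multiplies $a_{\lambda+\delta}$ by
$P(\lambda+\delta)=g(\lambda)$. Iterating Lemma~\ref{lemma:branch}(a)
gives $p^na_\delta=\sum_{\lambda\vdash n}f_\lambda a_{\lambda+\delta}$, so
\[ G_n=P(\theta_1,\dots,\theta_N)\,(p^na_\delta). \]
By the product rule, $\theta_i(p^nR)=p^n(\theta_i+nx_i/p)R$ for any
rational function $R$ of $x_1,\dots,x_N$. Therefore
\[ p^{-n}G_n=P\Bigl(\theta_1+\frac{nx_1}{p},\dots,
     \theta_N+\frac{nx_N}{p}\Bigr)\,a_\delta. \]
Each monomial of $P$ has at most $d$ factors, so the right-hand side has
the form $R_0+R_1n+\cdots+R_dn^d$, where the rational functions $R_j$ do
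not depend on $n$. Its $(d+1)$st difference in $n$ is thus $0$. Taking
this difference at $n=N,N-1,\dots,N-d-1$ and multiplying by $p^N$, we
get
\begin{equation} \label{eq:diff}
 \sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\,p^j\,G_{N-j}=0.
\end{equation}

The polynomials $a_{\lambda+\delta}$ with $|\lambda|\leq N$ are nonzero
and no two share a monomial, so we may define a linear functional $L$ on
their span by $L(a_{\lambda+\delta})=f_\lambda/|\lambda|!$. The two parts
of Lemma~\ref{lemma:branch} show that
$L(p\,a_{\lambda+\delta})=L(a_{\lambda+\delta})$ when $|\lambda|<N$. Hence
$L(p^jG_{N-j})=L(G_{N-j})=\av{g}{N-j}$, and applying $L$ to
\eqref{eq:diff} yields
\[ \sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\av{g}{N-j}=0. \]
Since $N>d$ was arbitrary, the $(d+1)$st difference of the rational
sequence $\av{g}{0},\av{g}{1},\dots$ vanishes identically, as required.
\end{proof}

\section{Hook lengths.} \label{sec3}

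It remains to see that the even power sums of the hook lengths are
regular. Like Stanley, we use a classical description of the hook
lengths \cite[Ch.~I, \S1, Ex.~1]{macdonald}, together with the fact that
$(\beta_i-\beta_j)^2$ is unchanged when $i$ and $j$ are exchanged.

\begin{lemma} \label{lemma:row}
Let $|\lambda|\leq N$ and $1\leq i\leq N$. The hook lengths in row $i$ of
$\lambda$, together with the differences $\beta_i-\beta_j$ for
$i<j\leq N$, are the numbers $1,2,\dots,\beta_i$, each taken once.
\end{lemma}

\begin{proof}
Draw $\lambda$ with $N$ rows, some possibly empty. Starting at the lower
left corner of row $N$, follow the southeast boundary by unit steps east
and north, and number the steps $0,1,2,\dots$. The north step at the end
of row $i$ comes after $\lambda_i$ east steps and $N-i$ north steps, so
its number is $\beta_i$. The steps before it are of two kinds. There are
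the north steps of the rows $j>i$, numbered $\beta_j$, and there are the
east steps beneath the columns $k\leq\lambda_i$, numbered
$(k-1)+(N-\lambda'_k)=\beta_i-h_{(i,k)}$. These numbers are
$0,1,\dots,\beta_i-1$ in some order. Now subtract each from $\beta_i$.
\end{proof}

For instance, if $\lambda=(3,2)$ and $N=5$, then
$\lambda+\delta=(7,5,2,1,0)$. The first row has hook lengths $4,3,1$, and
the differences $\beta_1-\beta_j$ are $2,5,6,7$.

For $k\geq 1$, let $S_k(t)\in\qq[t]$ be the polynomial of degree $k+1$
with $S_k(0)=0$ and $S_k(t)-S_k(t-1)=t^k$. Thus
$S_k(m)=1^k+\cdots+m^k$ for integers $m\geq 0$. We can now prove
Stanley's theorem.

\begin{theorem} \label{thm:main}
For every $F\in\Lambda_\qq$, the average
\[ \Phi_n(F)=\frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda^2\,
   F(h_u^2\st u\in\lambda) \]
is given for all $n\geq 0$ by a polynomial in $\qq[n]$.
\end{theorem}

\begin{proof}
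If $|\lambda|\leq N$, then Lemma~\ref{lemma:row} gives
\[ \sum_{u\in\lambda}h_u^{2k}=\sum_{i=1}^N S_{2k}(\beta_i)
   -\sum_{1\leq i<j\leq N}(\beta_i-\beta_j)^{2k}. \]
The right-hand side is a symmetric polynomial in
$\beta_1,\dots,\beta_N$ of degree $2k+1$, whatever the value of $N$. So
$p_k(h_u^2\st u\in\lambda)$ is regular. Since $F$ is a polynomial in the
$p_k$, the function $F(h_u^2\st u\in\lambda)$ is regular too, and
Theorem~\ref{thm:reg} applies.
\end{proof}

As an illustration, $\Phi_n(p_1)$ has degree at most $3$ and takes the
values $0,1,5,12$ at $n=0,1,2,3$. Hence $\Phi_n(p_1)=n(3n-1)/2$, in
agreement with the table in \cite[\S4]{stanley}.

\medskip
\textsc{Note.} Fix $\mu\vdash m$. In the proof of
Theorem~\ref{thm:reg} we may take $N>m+d$ and replace $p^na_\delta$ with
$p^{n-m}a_{\mu+\delta}=\sum_{\lambda\vdash n}f_{\lambda/\mu}\,
a_{\lambda+\delta}$, where $m\leq n\leq N$ and $f_{\lambda/\mu}$ counts
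standard tableaux of skew shape. The same steps then show that
\[ \frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda f_{\lambda/\mu}\,
   F(h_u^2\st u\in\lambda) \]
is a polynomial in $n$ for $n\geq m$. This extension is due to Han and
Xiong \cite[Thm.~1.4]{h-x}.

\section{Contents.} \label{sec4}

Stanley's most general result \cite[Thm.~4.4]{stanley} allows the
contents and the numbers $\lambda_i+n-i$ to appear alongside the hook
lengths. To recover it we need only check two more families of power
sums.

\begin{theorem} \label{thm:master}
For every $K\in\Lambda_\qq\otimes\Lambda_\qq\otimes\Lambda_\qq$, the
average
\[ \frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda^2\,
   K\bigl(\{c_u\st u\in\lambda\};\,\{\lambda_i+n-i\st 1\leq i\leq n\};\,
   \{h_u^2\st u\in\lambda\}\bigr) \]
is given for all $n\geq 0$ by a polynomial in $\qq[n]$.
\end{theorem}

\begin{proof}
Let $\lambda\vdash n$ with $n\leq N$, and let $k\geq 1$. The contents in
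row $i$ run from $1-i$ to $\lambda_i-i=\beta_i-N$, so
\[ \sum_{u\in\lambda}c_u^k
   =\sum_{i=1}^N S_k(\beta_i-N)-\sum_{i=1}^N S_k(-i). \]
Next put $r=N-n=\binom{N+1}{2}-(\beta_1+\cdots+\beta_N)$. Then
$\beta_i-r=\lambda_i+n-i$, and for $n<i\leq N$ these numbers are
$-1,\dots,-r$. Hence
\[ \sum_{i=1}^n(\lambda_i+n-i)^k
   =\sum_{i=1}^N(\beta_i-r)^k-(-1)^kS_k(r). \]
Both right-hand sides are symmetric polynomials in
$\beta_1,\dots,\beta_N$ of degree at most $k+1$. Thus the power sums of
all three multisets are regular. Since $K$ is a polynomial in these
power sums, Theorem~\ref{thm:reg} completes the proof.
\end{proof}

\section{Two questions.} \label{sec5}

\begin{enumerate}
\item Our proof bounds the degree of $\Phi_n(p_\mu)$ by
$2|\mu|+\ell(\mu)$. Panova \cite[\S2]{panova} deduced the better bound
$|\mu|+\ell(\mu)$ from Theorem~\ref{thm:main} and an estimate for longest
increasing subsequences; see also \cite[Thm.~1.4]{h-x}. Can that bound be
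read off directly from the operators $\theta_i+nx_i/p$?

\item Let $g$ be regular of degree at most $d$, and let $\nu\vdash N>d$.
The coefficient of $a_{\nu+\delta}$ in \eqref{eq:diff} gives
\[ \sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}
   \sum_{\lambda\vdash N-j}f_\lambda f_{\nu/\lambda}\,g(\lambda)=0. \]
For $g(\lambda)=\sum_{u\in\lambda}h_u^{2k}$ and $d=2k+1$, is there a
natural sign-reversing involution that explains this identity?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{tew} T. Amdeberhan, Differential operators, shifted parts, and
hook lengths, arXiv:0807.2473.

\bibitem{han} G.-N. Han, Some conjectures and open problems on partition
hook lengths, \emph{Experiment.\ Math.}\ \textbf{18} (2009), 97--106.

\bibitem{h-x} G.-N. Han and H. Xiong, Difference operators for
partitions and some applications, \emph{Ann.\ Comb.}\ \textbf{22}
(2018); arXiv:1508.00772.

\bibitem{h-x2} G.-N. Han and H. Xiong, A difference operator method for
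partitions with respect to the Gelfand measure, arXiv:2611.41368.

\bibitem{k-o} S. Kerov and G. Olshanski, Polynomial functions on the set
of Young diagrams, \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.~I}
\textbf{319} (1994), 121--126.

\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second ed., Oxford University Press, 1995.

\bibitem{m-n} S. Matsumoto and J. Novak, Jucys--Murphy elements and
unitary matrix integrals, arXiv:0905.1992.

\bibitem{o-o} A. Okounkov and G. Olshanski, Shifted Schur functions,
\emph{St.\ Petersburg Math.\ J.}\ \textbf{9} (1998), 239--300.

\bibitem{olshanski} G. Olshanski, Plancherel averages: remarks on a
paper by Stanley, \emph{Electron.\ J.\ Combin.}\ \textbf{17} (2010),
\#R43.

\bibitem{panova} G. Panova, Polynomiality of some hook-length
statistics, \emph{Ramanujan J.}\ \textbf{27} (2012); arXiv:0811.3463.

\bibitem{dp} R. P. Stanley, Differential posets, \emph{J.\ Amer.\ Math.\
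Soc.}\ \textbf{1} (1988), 919--961.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\bibitem{stanley} R. P. Stanley, Some combinatorial properties of hook
lengths, contents, and parts of partitions, \emph{Ramanujan J.}\
\textbf{23} (2010), 91--105; arXiv:0807.0383.

\end{thebibliography}

\end{document}
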